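# Low-rank Gaussian Mixtures Are Complete for Tensor PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu and Xia conjectured that a low-rank Gaussian mixture of $n$ matrices of size $d\times d$ cannot be detected in polynomial time below the signal strength $d^{1/2}n^{-1/4}$. We prove that, at the level of polynomial exponents, this conjecture about a three-way array is equivalent to the tensor PCA conjectures of all orders taken together. The main tool is an average-case reduction that raises the order of a tensor. When $d\ge n^{p/2}$, it turns the mixture into a spiked Gaussian tensor of any even order $p$, keeps the hidden labels as the spike, and maps one computational threshold to the other. The same conjecture then determines the computational detection limit of every Gaussian tensor block model with dyadic cluster weights, including low-rank mixtures with any fixed number of components. For sparse data, we prove that the corresponding conjecture on multi-layer networks is equivalent to the hardness of noisy $k$-XOR for all $k$.

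## 1 Introduction

Samples of matrices with hidden group labels are common in network analysis, brain imaging and genomics. A basic model for them is the low-rank Gaussian mixture model (LrMM) of Lyu and Xia (2023). In its rank-one form one observes
$$X_i=s_iM+Z_i\in\mathbb R^{d_1\times d_2},\qquad M=\lambda uv^\top,\qquad i=1,\dots,n. \tag{1}$$
Here $s\in\{\pm1\}^n$ is the vector of labels, and $u,v$ are unit vectors. Throughout, the letter $Z$ denotes arrays of independent $\mathcal N(0,1)$ entries.

For $d_1\asymp d_2\asymp d$, Lyu and Xia located the statistical limit at $\lambda\asymp(d/n)^{1/4}+(d/n)^{1/2}$, up to logarithms. They gave a minimax optimal polynomial-time estimator for $\lambda\gtrsim d^{1/2}n^{-1/4}$, and conjectured on low-degree evidence that this condition is necessary. General forms of the low-degree conjecture have since been disproved (Buhai et al., 2025; Mao, 2026). So what would follow from a faster algorithm for the LrMM, and what follows if there is none?

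The natural benchmark is tensor PCA of order $p$ (Montanari and Richard, 2014),
$$T=\beta s^{\otimes p}+Z\in(\mathbb R^n)^{\otimes p}, \tag{2}$$
whose conjectured computational limit is $\beta\asymp n^{-p/4}$. There is one conjecture for each $p$, and the known reductions between them lower the order. Since (1) is a tensor of order three, one might expect it to lie at the bottom of this hierarchy. We show that it lies at the top.

To state this, call a sequence of testing problems *easy* if some randomized polynomial-time test has both error probabilities tending to zero, and *hard* otherwise. Algorithms use exact real arithmetic, roots and Gaussian random numbers. Fixed constants are rational, and model parameters are computable in polynomial time. In both hypotheses below, the null is pure noise and $s$ is uniform.

- $\mathsf{Mix}(\gamma)$, for $\gamma>0$. Let $d_1=d_2=d$ and $n=\lfloor d^\gamma\rfloor$, and let $u,v$ be independent and uniform on $\{\pm d^{-1/2}\}^d$. For every $\varepsilon>0$, detection in (1) is hard at $\lambda=d^{1/2-\varepsilon}n^{-1/4}$.
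- $\mathsf{Ten}(p)$. For every $\varepsilon>0$, detection in (2) is hard at $\beta=n^{-p/4-\varepsilon}$.

The first is the conjecture of Lyu and Xia, with their prior, weakened by the factor $d^{-\varepsilon}$.

Our main result is
$$\mathsf{Mix}(\gamma)\text{ for all }\gamma>0\quad\Longleftrightarrow\quad\mathsf{Ten}(p)\text{ for all }p\ge3. \tag{3}$$
From right to left this is essentially tensor unfolding. The substance is the other direction, which must build a tensor of high order from matrices whose singular vectors have no product structure. We further show that either side of (3) is equivalent to an explicit formula for the computational limit of Gaussian block models of every order and shape. Finally, we prove an analogue of (3) for sparse networks.

The closest earlier work is that of Bresler and Harbuzova (2026), who multiply pairs of entries and apply a central limit theorem for Gram matrices. They prove $\mathsf{Ten}(p')\Rightarrow\mathsf{Ten}(p)$ for $p'>3p/2$ if $p$ is even, and for $p'>3p$ if $p$ is odd. Our construction is a longer contraction of the same general kind, with a different analysis. As a by-product it gives this implication for all $p'>p$, except when $p$ is odd and $p'<2p$ is even. That is the range they obtained for sparse XOR. Reductions from hypergraphic planted clique (Zhang and Xia, 2018; Brennan and Bresler, 2020; Luo and Zhang, 2022) start from a problem of at least the target order. To our knowledge, no earlier threshold-preserving reduction derives tensor PCA of all orders from a spiked model of fixed order.

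Several ingredients are borrowed. Gaussian cloning is from Brennan, Bresler and Huleihel (2018). Cycle statistics are a standard tool for block models and spiked matrices (Mossel, Neeman and Sly, 2015; Banerjee and Ma, 2022). Adding parity equations along cycles appears in Feige, Kim and Ofek (2006). Under the null, our intermediate tensor is a Gaussian matrix product state (see Lancien and Pérez-García, 2022).

Section 2 presents the reduction, Section 3 the equivalence, and Section 4 the network version. Section 5 discusses what remains open. Proofs are in the appendices.

## 2 Raising the order by trace aggregation

We use one elementary operation repeatedly. If $Y\sim\mathcal N(\mu,I)$ and $\|K\|\le1$, then
$$KY+\mathcal N(0,I-KK^\top)\sim\mathcal N(K\mu,I). \tag{4}$$
Thus, without knowing $\mu$, we can shrink it, select coordinates, change signs, or combine independent observations. We can also *clone* $Y$ into $k$ copies with mean $\mu/\sqrt k$ and independent noises.

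Fix $p\ge2$ and put $\sigma=(d_1d_2)^{-1/4}$. Let $\kappa>0$ be a small constant depending only on $p$. The reduction has three steps.

- *Step 1 (Cloning).* Clone the sample (1) into $p$ copies and multiply each by $\sigma$. Transpose the matrices in every even-numbered copy. Denote copy $l$ by $A^{(l)}_1,\dots,A^{(l)}_n$.
- *Step 2 (Trace aggregation).* For $I=(i_1,\dots,i_{p-1})$ and $i\in[n]$, compute
$$P_I=A^{(1)}_{i_1}\cdots A^{(p-1)}_{i_{p-1}},\qquad W_{I,i}=\operatorname{Tr}\big(P_IA^{(p)}_i\big).$$
- *Step 3 (Covariance correction).* Form the matrix $\Gamma=(\sigma^2\langle P_I,P_J\rangle)_{I,J}$. If $\kappa^2\|\Gamma\|\le1$, output
$$T=\kappa W+\mathcal N\big(0,(I-\kappa^2\Gamma)\otimes I_n\big).$$
Otherwise output fresh standard Gaussian noise.

**Theorem 1.** *Let $n\ge2$, $n^{p/2}\le d_1\le d_2\le nd_1$, and $\lambda=\theta(d_1d_2/n)^{1/4}$ with $0\le\theta\le1$. Suppose that $p$ is even, or that $d_1=d_2$ and $u=v$. There are constants $c_p,c,C>0$, depending only on $p$, such that:*

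1. *If $\theta=0$, then $T$ is exactly standard Gaussian.*
2. *For every fixed $s,u,v$,*
$$d_{\rm TV}\Big(\mathrm{Law}(T),\ \mathcal N\big(c_p\theta^pn^{-p/4}s^{\otimes p},I\big)\Big)\le C\Big(\theta^2\,\frac{n^{p/2}}{d_1}+e^{-cn}\Big).$$

The input is at $\theta$ times its conjectured limit, and the output is at $c_p\theta^p$ times its own. No logarithmic factor is lost. Since the theorem holds for each $s$, any algorithm that recovers the spike in (2) also clusters the mixture.

The dimension condition is close to necessary. Consider any map that satisfies part 1 and has error at most $1/2$ in part 2, with $\theta=n^{-o(1)}$. Let $b=c_p\theta^pn^{p/4}$. The event $\langle T,s^{\otimes p}\rangle\ge n^{p/2}b/2$ has probability at most $e^{-b^2/8}$ under the null, and eventually at least $1/3$ under the alternative. Data processing for the Kullback–Leibler divergence gives $n\lambda^2/2\ge b^2/24-\log2$. Hence $d_1d_2\ge n^{p-1-o(1)}$, while Theorem 1 works at $d_1d_2\asymp n^p$.

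Combining Theorem 1 with unfolding places individual sample sizes in the tensor hierarchy.

**Corollary 1.**

1. *For every integer $t\ge2$, $\ \mathsf{Ten}(2t+1)\Rightarrow\mathsf{Mix}(1/t)\Rightarrow\mathsf{Ten}(2t)$.*
2. *Let $p'>p\ge3$. Then $\mathsf{Ten}(p')\Rightarrow\mathsf{Ten}(p)$ if $p$ is even, or $p'$ is odd, or $p'\ge2p$.*

For example, the mixture with $n=\sqrt d$ lies between orders five and four. Hardness at order five implies hardness at orders four and three.

## 3 Computational equivalence and phase transitions

We now define the class of problems for which the LrMM is complete. A *block system* has a fixed number of populations. Population $j$ has $N_j=\lfloor N^{\alpha_j}\rfloor$ items, where $\alpha_j>0$ is fixed and $N\to\infty$. The items carry independent uniform labels $z_{j,a}\in\{\pm1\}^m$, with $m$ fixed. One observes a fixed number of tensors with independent noises, each of the form
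$$Y_{a_1\dots a_q}=F(z_{j_1,a_1},\dots,z_{j_q,a_q})+Z_{a_1\dots a_q}. \tag{5}$$
Each tensor has its own order $q$, its own populations $j_1,\dots,j_q$ (repetitions allowed), and its own real function $F$, which may depend on $N$. Under the null every $F$ is zero.

Merging label values gives any cluster weights that are dyadic rationals, meaning multiples of some $2^{-m}$. So the class includes tensor PCA of every shape, tensor block models with skewed clusters, and coupled matrix and tensor observations.

Write $\chi_S(z)=\prod_{k\in S}z_k$ and expand
$$F(z_1,\dots,z_q)=\sum_{\mathbf S=(S_1,\dots,S_q)}\widehat F(\mathbf S)\prod_l\chi_{S_l}(z_l).$$
Let $B(\mathbf S)=\{l:S_l\ne\emptyset\}$ and $N_B=\prod_{l\in B}N_{j_l}$. Define the signal strength of the system by
$$\Lambda=\max_{Y,\,\mathbf S}\ \frac{N_{[q]}\,\widehat F(\mathbf S)^2}{N_{B(\mathbf S)}^{1/2}}. \tag{6}$$
It equals $\lambda^2\sqrt n/d$ for the problem in $\mathsf{Mix}(\gamma)$, and $\beta^2n^{p/2}$ for (2).

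Theorem 1 produces only parities of binary labels. The next lemma builds larger labels from them. Its point is that every nonconstant character has the same degree, and each uses a large part of the available parities.

**Lemma 1.** *Let $h=2^{m-1}$, $n\ge2$ and $N_0\ge2^{mh}$. One can compute in polynomial time an even $t\ge2$ with $n^t\le(2n^2)^hN_0$, and injections $\iota_S:[N_0]\to[n]^t$ for $\emptyset\ne S\subseteq[m]$, with the following property. For each $s\in\{\pm1\}^n$ there are $\zeta_1,\dots,\zeta_{N_0}\in\{\pm1\}^m$ such that*
$$(s^{\otimes t})_{\iota_S(a)}=\chi_S(\zeta_a)\qquad\text{for all }S,a.$$

**Theorem 2.** *A block system with $\Lambda\to\infty$ is easy. Moreover, the following are equivalent.*

- *(a) $\mathsf{Mix}(\gamma)$ holds for arbitrarily small $\gamma>0$.*
- *(b) $\mathsf{Mix}(\gamma)$ holds for every $\gamma>0$.*
- *(c) $\mathsf{Ten}(p)$ holds for infinitely many $p$.*
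- *(d) $\mathsf{Ten}(p)$ holds for every $p\ge3$.*
- *(e) Every block system with $\Lambda\le N^{-\varepsilon}$ for some fixed $\varepsilon>0$ is hard.*

Thus a polynomial improvement on the threshold $\Lambda\asymp1$ in any one block system would give a polynomial improvement on $d^{1/2}n^{-1/4}$ for all sufficiently small $\gamma$.

Theorem 2 also gives lower bounds for estimation and for mixtures with several components. Let $\ell(\widehat M,M)=\min_\pm\|\widehat M\pm M\|_{\rm F}$.

**Corollary 2.** *Assume any of (a)–(e). Let $d_1=d_2=d$ and $n=\lfloor d^\gamma\rfloor$, and fix $\gamma,\varepsilon>0$.*

1. *At $\lambda=d^{1/2-\varepsilon}n^{-1/4}$, with uniform labels, every polynomial-time estimator satisfies*
$$\limsup_{d\to\infty}\ \sup_{u,v}\ \lambda^{-1}\,\mathbb E\,\ell(\widehat M,M)\ge1.$$
2. *Fix $K$, $r$ and positive dyadic weights $\pi_1,\dots,\pi_K$. Let the component means be $UC_kV^\top$, where $C_k\in\mathbb R^{r\times r}$ may depend on $d$, and $U,V$ are independent and uniform on $\{\pm d^{-1/2}\}^{d\times r}$. Put $\bar C=\sum_k\pi_kC_k$. Detection is easy if*
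$$\frac nd\|\bar C\|_{\rm F}^2+\frac{\sqrt n}d\sum_k\pi_k\|C_k-\bar C\|_{\rm F}^2$$
*tends to infinity, and hard if this quantity is at most $d^{-\varepsilon}$.*

The bound in part 1 is the risk of the estimator $\widehat M=0$.

## 4 Multi-layer networks and noisy parities

Consider $n$ graphs on $d$ common nodes, with uniform layer labels $s\in\{\pm1\}^n$ and community labels $g\in\{\pm1\}^d$. Given the labels, edges are independent and
$$\mathbb P(\{a,a'\}\text{ is an edge of layer }i)=\rho(1+\delta s_ig_ag_{a'}).$$
The null is $\delta=0$. Lei, Zhang and Zhu (2024) studied this model with $\delta=1/2$ and balanced labels. They gave low-degree evidence for the limit $\rho\asymp d^{-1}n^{-1/2}$ and raised the question of a reduction. We compare it with noisy $k$-XOR, also called sparse LPN, a standard assumption in complexity and cryptography (Feige, 2002; Alekhnovich, 2003). Fix $\delta\in(0,1)$.

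- $\mathsf{Net}(\gamma,\delta)$. For every $\varepsilon>0$, detection is hard at $n=\lfloor d^\gamma\rfloor$ and $\rho=d^{-1-\varepsilon}n^{-1/2}$.
- $\mathsf{Xor}(k,\delta)$. Let $x\in\{\pm1\}^N$ be uniform and write $x_I=(x^{\otimes k})_I$. Each equation $(I,b)\in[N]^k\times\{\pm1\}$ is observed an independent Poisson number of times, with mean $\frac12N^{-k/2-\varepsilon}(1+\delta bx_I)$. For every *slack* $\varepsilon>0$, testing this against $\delta=0$ is hard.

**Theorem 3.**

1. *If $\mathsf{Xor}(k,\delta)$ holds for every $k\ge3$, then $\mathsf{Net}(\gamma,\delta)$ holds for every $\gamma>0$.*
2. *Suppose that for each $\delta\in(0,1)$, $\mathsf{Net}(\gamma,\delta)$ holds for arbitrarily small $\gamma$. Then $\mathsf{Xor}(k,\delta)$ holds for all $k\ge3$ and $\delta\in(0,1)$.*

*In particular, the two families of hypotheses are equivalent.*

## 5 Discussion

The computational limit of matrix mixtures carries the whole tensor PCA hierarchy, with the aspect ratio $2\log d/\log n$ playing the role of the order. The equivalences are unconditional, but they do not establish any of the hardness hypotheses.

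Three questions remain. First, we use unbalanced arrays, and we do not know whether the cubic case $\mathsf{Ten}(3)$ implies the others. The divergence argument after Theorem 1 rules out a label-preserving proof with an exact null. Second, reaching $d=n^{(p-1)/2}$ in Theorem 1 would make unfolding reversible at each odd order. Third, Lemma 1 produces only dyadic cluster weights, and we do not know how to obtain a weight such as $1/3$.

## A Proofs for main results

### A.1 Proof of Theorem 1

Implicit constants depend only on $p$. Set $(D_l,w_l)=(d_1,u)$ for even $l$ and $(D_l,w_l)=(d_2,v)$ for odd $l$. The parity assumption gives $(D_p,w_p)=(D_0,w_0)$. With $\bar s=s/\sqrt n$ and $\tau=\theta n^{1/4}/\sqrt p$, the copies are independent and
$$A^{(l)}_i=\tau\bar s_iw_{l-1}w_l^\top+\sigma Z^{(l)}_i,\qquad \tau^2\le\theta^2\sqrt n. \tag{7}$$

For $0\le a\le b\le p-1$ and $I\in[n]^{b-a}$, write $P_I=A^{(a+1)}_{i_1}\cdots A^{(b)}_{i_{b-a}}$, an empty product being the identity. Define:

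- $R_{ab}$, the matrix with columns $P_Iw_b$;
- $L_{ab}$, the matrix with columns $P_I^\top w_a$;
- $y_{ab}$, the tensor with entries $w_a^\top P_Iw_b$;
- $\Phi_{ab}$, the map $c\mapsto\sum_Ic_IP_I$, from Euclidean to Frobenius norm.

**Lemma 2.** *With probability at least $1-Ce^{-cn}$, the following hold for all such $a,b$, where $k=b-a$.*

- *(i) $\|\sum_IP_IP_I^\top\|\lesssim n^k(D_b/D_a)^{1/2}$ and $\|\sum_IP_I^\top P_I\|\lesssim n^k(D_a/D_b)^{1/2}$.*
- *(ii) $\|R_{ab}\|^2+\|L_{ab}\|^2+\|y_{ab}\|_{\rm F}^2\lesssim n^{k/2}$.*
- *(iii) If $k\le p/2$, then $\|R_{ab}^\top R_{ab}\|_{\rm F}^2\lesssim n^kD_a/d_1$ and $\|L_{ab}^\top L_{ab}\|_{\rm F}^2\lesssim n^kD_b/d_1$.*
- *(iv) $\|\Phi_{ab}\|^2\lesssim(D_aD_b)^{1/2}$.*

**Step 1: the last copy supplies Gaussian noise.** Since $D_0D_{p-1}=d_1d_2$, part (iv) gives $\|\Gamma\|=\sigma^2\|\Phi_{0,p-1}\|^2\lesssim1$. Choose $\kappa\le1$ so that $\kappa^2\|\Gamma\|\le1$ on the event of Lemma 2.

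Condition on the first $p-1$ copies. By (7),
$$W_{I,i}=\tau\bar s_i\,w_0^\top P_Iw_{p-1}+\sigma\langle P_I^\top,Z_i^{(p)}\rangle.$$
So $W$ is Gaussian with mean $y_{0,p-1}\otimes\tau\bar s$ and covariance $\Gamma\otimes I_n$. Whenever $\kappa^2\|\Gamma\|\le1$, the conditional law of $T$ is exactly
$$\mathcal N(\kappa\,y_{0,p-1}\otimes\tau\bar s,\ I). \tag{8}$$
If $\theta=0$, both branches of the algorithm output standard Gaussian noise. This proves part 1.

**Step 2: removing the other copies.** Let $S\subseteq[p]$ contain $p$. Define $\mu_S$ as the ordered tensor product with a factor $\tau\bar s$ for each position in $S$, and a factor $y_{ab}$ for each maximal interval $\{a+1,\dots,b\}$ outside $S$. Let $Q_S$ be the unconditional law of $\kappa\mu_S+Z$, with fresh noise $Z$.

By (8), the law of $T$ is within $Ce^{-cn}$ of $Q_{\{p\}}$. The law $Q_{[p]}$ is the target, with $c_p=\kappa p^{-p/2}$. We add positions to $S$ one at a time, beginning with $\lceil p/2\rceil$. Each new position $l$ then splits its interval $\{a+1,\dots,b\}$ into two intervals of length at most $p/2$.

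By (7),
$$y_{ab}=y_{a,l-1}\otimes\tau\bar s\otimes y_{lb}+\xi.$$
Given all copies except copy $l$, the tensor $\xi$ is centered Gaussian with covariance
$$\sigma^2\,(L_{a,l-1}^\top L_{a,l-1})\otimes I_n\otimes(R_{lb}^\top R_{lb}).$$
On the event of Lemma 2, part (iii) bounds the Frobenius norm of this covariance by
$$C\sigma^2n^{(b-a)/2}(D_{l-1}D_l)^{1/2}/d_1=Cn^{(b-a)/2}/d_1.$$

The other factors of $\mu_S$ are fixed by the conditioning, and at least one equals $\tau\bar s$. By (ii), their product has squared norm at most $C\theta^2n^{(p-b+a)/2}$. Hence, conditionally,
$$\kappa\mu_S+Z\sim\mathcal N(\kappa\mu_{S\cup\{l\}},I+\Sigma),\qquad\Sigma\succeq0,$$
where $\|\Sigma\|_{\rm F}\lesssim\theta^2n^{p/2}/d_1$ except with probability $Ce^{-cn}$.

The divergence of $\mathcal N(\mu,I+\Sigma)$ from $\mathcal N(\mu,I)$ is
$$\tfrac12\big(\operatorname{Tr}\Sigma-\log\det(I+\Sigma)\big)\le\tfrac14\|\Sigma\|_{\rm F}^2.$$
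Pinsker's inequality and convexity of total variation give
$$d_{\rm TV}(Q_S,Q_{S\cup\{l\}})\lesssim\theta^2n^{p/2}/d_1+e^{-cn}.$$
Summing over the $p-1$ positions proves part 2. ∎

### A.2 Proof of Corollary 1

Take (2) with order $p'$ and $\beta=\theta n^{-p'/4}$. Unfold each slice into a matrix with
$$d_1=n^{\lfloor(p'-1)/2\rfloor},\qquad d_2=n^{\lceil(p'-1)/2\rceil}. \tag{9}$$
The result is (1) with $\lambda=\beta(d_1d_2)^{1/2}=\theta(d_1d_2/n)^{1/4}$. If $p'$ is odd, then $u=v$.

For $p'=2t+1$, multiply rows and columns by independent random signs, common to all slices. This gives the prior in $\mathsf{Mix}(1/t)$ and proves the first implication.

Theorem 1 applies with $p=2t$ to the problem in $\mathsf{Mix}(1/t)$. It also applies to (9) whenever $p<p'$ and either $p$ is even or $p'$ is odd. In each case take $\theta$ to be a sufficiently small negative power of the dimension. The error is then $o(1)$, and the output signal exceeds any prescribed $n^{-p/4-\varepsilon}$. Shrink it to that value by (4). A test for the output gives a test for the input.

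If $p'\ge2p$, we therefore have $\mathsf{Ten}(2p)$. Group its indices in pairs and apply random signs to the $n^2$ new coordinates. This gives $\mathsf{Ten}(p)$. ∎

### A.3 Proof of Theorem 2

**Step 1: the easy regime.** Let $(Y,\mathbf S)$ attain (6), and put $B=B(\mathbf S)$. Sum $Y$ over the modes outside $B$ and normalize to unit noise. This gives a vector $Y'$ of length $N_B$ with conditional mean $\nu=\sum_{\mathbf S'}\nu_{\mathbf S'}$, one term for each Fourier coefficient.

A nonconstant character has average $O_P(N_j^{-1/2})$ over population $j$. So if $B'=B(\mathbf S')\not\subseteq B$, then
$$\|\nu_{\mathbf S'}\|^2=O_P\big(\Lambda N_{B'}^{1/2}/N_{B'\setminus B}\big)=o_P(\Lambda N_B^{1/2}).$$
The remaining terms are multiples of distinct products of characters, whose normalized Gram matrix tends to the identity in probability. One of them has squared norm $\Lambda N_B^{1/2}$. Hence $\|\nu\|^2\ge\Lambda N_B^{1/2}/2$ with probability tending to one.

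Reject the null when $\|Y'\|^2-N_B>\Lambda N_B^{1/2}/4$. This statistic has conditional mean $\|\nu\|^2$ and variance $2N_B+4\|\nu\|^2$. By Chebyshev's inequality, both errors vanish when $\Lambda\to\infty$.

**Step 2: an intermediate problem.** Clearly (e)$\Rightarrow$(b)$\Rightarrow$(a) and (e)$\Rightarrow$(d)$\Rightarrow$(c). We show that each of (a) and (c) implies the following.

$(*)$ Fix integers $p_0\ge2$ and $R\ge1$. Suppose one observes $R$ tensors $n^{-p/4-1}s^{\otimes p}+Z$ for each even $p\le p_0$, with a common uniform $s$ and independent noises. Then testing against pure noise is hard.

Under (a), choose $\gamma\le2/p_0$ for which $\mathsf{Mix}(\gamma)$ holds, and take $\theta=d^{-\gamma/(2p_0)}$. Under (c), choose $p'>p_0$ for which $\mathsf{Ten}(p')$ holds, take $\theta=n^{-1/(2p_0)}$, and unfold as in (9).

In both cases, clone the sample $Rp_0$ times and use Theorem 1 on a separate clone for each required tensor. An output of order $p$ has signal at least a constant times $n^{-p/4-1/2}$, which we shrink by (4). The clones are independent given $s,u,v$, so the joint error is $o(1)$. The null is preserved exactly. This proves $(*)$.

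**Step 3: $(*)$ implies (e).** Take a block system with $\Lambda\le N^{-\varepsilon}$ and largest order $q_0$. Set $N=n^L$ for a fixed integer $L\ge2(hq_0+2)/\varepsilon$, where $h=2^{m-1}$.

Apply Lemma 1 to each population, obtaining $t_j$, $\iota_{j,S}$ and $\zeta_{j,a}$. Draw independent uniform $\omega_{j,a}\in\{\pm1\}^m$, and let $z_{j,a}$ be the coordinatewise product of $\omega_{j,a}$ and $\zeta_{j,a}$. These labels are independent and uniform for every $s$.

Fix a tensor $Y$ of the system and an index $\mathbf S$ with $B=B(\mathbf S)\ne\emptyset$. The number $p=\sum_{l\in B}t_{j_l}$ is even and satisfies $n^p\le n^{3hq_0}N_B$. In particular, $p$ is bounded by a constant $p_0$. Take an unused tensor of order $p$ from $(*)$ and apply three operations of the form (4):

1. Select the entries with indices $(\iota_{j_l,S_l}(a_l))_{l\in B}$. They are distinct by injectivity.
2. Multiply each by $\prod_{l\in B}\chi_{S_l}(\omega_{j_l,a_l})$.
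3. Clone the result $N_{[q]}/N_B$ times to fill the modes outside $B$.

We obtain a tensor of the same shape as $Y$, with standard noise and mean $\beta_{\mathbf S}\prod_l\chi_{S_l}(z_{j_l,a_l})$. Here
$$\beta_{\mathbf S}=n^{-p/4-1}\Big(\frac{N_B}{N_{[q]}}\Big)^{1/2}\ge n^{-hq_0-1}\frac{N_B^{1/4}}{N_{[q]}^{1/2}}.$$
By (6) and the choice of $L$,
$$|\widehat F(\mathbf S)|/\beta_{\mathbf S}\le n^{hq_0+1}\Lambda^{1/2}\le1/n.$$
There are boundedly many $\mathbf S$. For large $n$ we may therefore combine these tensors by (4), with coefficients $\widehat F(\mathbf S)/\beta_{\mathbf S}$.

This produces (5) except for the constant Fourier term. That term has squared norm at most $\Lambda$, so omitting it costs $O(\Lambda^{1/2})$ in total variation. Repeat for every $Y$, using the same $\omega$ and fresh input tensors. The map runs in polynomial time and sends noise to noise. A successful test for the block system would thus contradict $(*)$. ∎

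### A.4 Proof of Corollary 2

*Part 1.* Suppose the maximal risk is at most $(1-c)\lambda$ for all large $d$, where $0<c<1$. By Markov's inequality, $\ell(\widehat M,M)\le(1-c/2)\lambda$ with probability at least $c/2$. On that event, $H=\widehat M/\|\widehat M\|_{\rm F}$ satisfies $\langle H,uv^\top\rangle^2\ge c/2$.

Take a detection instance with $\lambda'=d^{1/2-\varepsilon'}n^{-1/4}$, where $\varepsilon'=\min(\varepsilon/2,1/4)$. By (4), split it into a validation sample $(X_i')$ of strength $\lambda'/2$ and $\lceil\log d\rceil$ training samples of strength $\lambda$. Multiply every observation by a fresh sign, so that the samples are independent given $u,v$. Each training sample gives a candidate $H$, chosen arbitrarily if $\widehat M=0$. Reject if some candidate has
$$\sum_i\langle H,X_i'\rangle^2>n+d^{1/4}\sqrt n.$$

Under the null, Chebyshev's inequality bounds the rejection probability by $O(d^{-1/2}\log d)$. Under the alternative, with probability tending to one, some statistic is a noncentral $\chi^2_n$ with noncentrality at least $cn\lambda'^2/8\ge c\sqrt{dn}/8$. The test then rejects with probability tending to one, contradicting (b).

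*Part 2.* This is a block system whose populations are the observations, the rows and the columns. Its function is
$$F(z,z',z'')=d^{-1}\sum_{a,b\le r}(C_{k(z)})_{ab}z'_az''_b,$$
where $k(z)$ has law $\pi$. By Parseval's identity, $\Lambda$ is within constant factors of the stated quantity. Apply Theorem 2. ∎

### A.5 Proof of Theorem 3

*Part 1.* Given $\gamma,\varepsilon$, choose an integer $t\ge2/\varepsilon$. Put $r=\lceil\gamma t\rceil$, $k=r+2t$ and $d=N^t$. Then $N^{r-1}\le n\le N^r$. Identify layers with $n$ elements of $[N]^r$, and nodes with $[N]^t$. Give every layer and node an independent uniform sign $\omega$.

From an XOR instance with slack $1/4$, keep the equations $((i,a,a'),\omega_i\omega_a\omega_{a'})$ with $a<a'$. Their counts are independent Poisson variables with means
$$\tfrac12N^{-k/2-1/4}(1+\delta s_ig_ag_{a'}),\qquad s_i=\omega_i(x^{\otimes r})_i,\quad g_a=\omega_a(x^{\otimes t})_a.$$
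The labels $s,g$ are independent and uniform. The prefactor is at least $\frac12d^{-1}n^{-1/2}N^{-3/4}$, which exceeds $\rho=d^{-1-\varepsilon}n^{-1/2}$.

Thin the counts to prefactor $\rho$, and place an edge wherever a count is positive. Under either hypothesis, the result is within $O(nd^2\rho^2)=o(1)$ of the network model in total variation.

*Part 2.* Suppose XOR is easy at some $k$, bias $\delta_0$ and slack $\varepsilon$. An instance with slack $\varepsilon/2$ can be thinned into $\lceil\log^2N\rceil$ instances with slack $\varepsilon$. Randomize the signs of the variables independently in each, and take a majority vote. For large $N$, this test has error at most $N^{-3}$ under the null and under every fixed $x$.

Choose an integer $t\ge4/\varepsilon$ and put $p=kt+1$. Choose $\delta<1$ with $\delta^p\ge\delta_0$, and then $\gamma\le1/(2p)$ for which $\mathsf{Net}(\gamma,\delta)$ holds. Consider the network with $\rho=d^{-1-\gamma/(2p)}n^{-1/2}$.

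Fix disjoint node sets $V_1,\dots,V_p$ of size $w=\lfloor d/p\rfloor$. For $I\in[n]^p$, let $C_I$ count the cycles $(a_1,\dots,a_p)\in\prod_lV_l$ whose $l$-th edge is present in layer $i_l$ for every $l$. Let $\bar g_l$ be the average of $g$ on $V_l$, and put $\mu=(\rho w)^p$. Every nonempty proper subset of the edges of a cycle has at least two nodes of odd degree. Expanding the product of edge probabilities therefore gives
$$\mathbb E[C_I\mid s,g]=\mu\big(1+\delta^ps_I+O(\max_l\bar g_l^2)\big). \tag{10}$$
The error terms, summed over $I$, have expectation $O(n^p/d)$.

We use Theorem 2 of Arratia, Goldstein and Gordon (1989). Suppose each indicator $\xi_\alpha$ is independent of those outside a neighborhood containing $\alpha$. Then the family is within $4(b_1+b_2)$, in total variation, of independent Poisson variables with the same means. Here $b_1$ sums $\mathbb E\xi_\alpha\,\mathbb E\xi_{\alpha'}$ over neighboring pairs, and $b_2$ sums $\mathbb E\xi_\alpha\xi_{\alpha'}$ over distinct neighboring pairs.

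Given $s,g$, apply this to cycles with layer labels, two being neighbors if they share a labeled edge. Since $2n\rho\le2\sqrt n/d$,
$$b_1\lesssim d^{2p-2}(2n\rho)^{2p}\lesssim n^p/d^2.$$
The union of two distinct neighbors is connected and contains two cycles. So it has $f$ nodes and $e$ labeled edges with $f+1\le e\le2p$. Each of the boundedly many shapes contributes at most $d^f(2n\rho)^e\lesssim n^p/d$ to $b_2$. Together with (10), this shows that, given $s$, the family $(C_I)$ is within $O(n^p/d)=o(1)$ of independent Poisson variables with means $\mu(1+\delta^ps_I)$. The same holds under the null with $\delta=0$.

Set $N=n^t$ and $x=s^{\otimes t}$. For each ordered pair of distinct layers $(j,j')$, form an XOR instance in which $(I,+1)$ has multiplicity $C_{I,j}$ and $(I,-1)$ has multiplicity $C_{I,j'}$, for $I\in[n]^{kt}=[N]^k$. If $s_j=1$ and $s_{j'}=-1$, the Poisson means are $\mu(1+\delta^pbx_I)$, where
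$$\mu\gtrsim n^{-p/2}d^{-\gamma/2}\gtrsim N^{-k/2-1/t}\ge N^{-k/2-\varepsilon/4}.$$
Thin to slack $\varepsilon/2$, and flip right-hand sides independently to lower the bias to $\delta_0$.

Run the amplified test on every pair and reject if any run rejects. Under the null, the error is at most $n^2N^{-3}+o(1)$. Under the alternative, a suitable pair exists with probability $1-2^{1-n}$, and its run rejects with probability $1-o(1)$. This contradicts $\mathsf{Net}(\gamma,\delta)$. ∎

## B Proofs for technical lemmas

### B.1 Proof of Lemma 1

By Bertrand's postulate there is a prime $Q$ with $N_0^{1/h}\le Q\le2N_0^{1/h}$, and $Q\ge2^m$. Let $r$ be the least positive even integer with $n^r\ge Q$, and put $t=rh$. Then $n^t\le(n^2Q)^h\le(2n^2)^hN_0$.

Fix an injection $\phi:\mathbb F_Q\to[n]^r$ and distinct points $x_b\in\mathbb F_Q$ indexed by $b\in\{0,1\}^m$. Assign to the items $a\in[N_0]$ distinct polynomials $f_a$ over $\mathbb F_Q$ of degree less than $h$.

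For nonempty $S$, exactly $h$ vectors $b$ have $\sum_{k\in S}b_k$ odd. Let $\iota_S(a)$ be the concatenation of $\phi(f_a(x_b))$ over these $b$, in a fixed order. This map is injective because $h$ values determine $f_a$. Finally, define
$$(\zeta_a)_k=\prod_{b:\,b_k=1}(s^{\otimes r})_{\phi(f_a(x_b))}.$$
In $\chi_S(\zeta_a)$, the factor indexed by $b$ occurs $\sum_{k\in S}b_k$ times. Even powers cancel, leaving $(s^{\otimes t})_{\iota_S(a)}$. ∎

### B.2 Proof of Lemma 2

We need three Gaussian bounds. Let $G$ be a standard Gaussian matrix with $D$ rows, let $B$ be fixed, and write $\|B\|_4^4=\|B^\top B\|_{\rm F}^2$ for the Schatten norm. With probability at least $1-2e^{-D/2}$,
$$\|GB\|^2\lesssim D\|B\|^2+\|B\|_{\rm F}^2,\qquad\|GB\|_4^4\lesssim D^2\|B\|_4^4+D\|B\|_{\rm F}^4. \tag{11}$$
Indeed, Chevet's inequality gives $\mathbb E\|GB\|\le\sqrt D\|B\|+\|B\|_{\rm F}$. A direct calculation gives $\mathbb E\|GB\|_4^4=D(D+1)\|B\|_4^4+D\|B\|_{\rm F}^4$. Both norms are $\|B\|$-Lipschitz in $G$, so Gaussian concentration yields (11).

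The third bound is from Bandeira, Boedihardjo and van Handel (2023, Corollary 2.2 and Lemma 2.5). Let $H$ be a centered, jointly Gaussian matrix with both dimensions at most $D\ge2$. Put $\varsigma^2=\max(\|\mathbb EH^\top H\|,\|\mathbb EHH^\top\|)$, and let $\nu^2$ be the operator norm of the covariance matrix of its entries. With probability at least $1-e^{-t^2}$,
$$\|H\|\lesssim\varsigma+\nu(\log D)^{3/2}+\nu t. \tag{12}$$

We induct on $k=b-a$. The case $k=0$ is immediate. Reversing and transposing the product exchanges $L$ with $R$ and exchanges the two claims in (i), so it suffices to prove one of each pair.

Condition on copies $a+2,\dots,b$, assuming the bounds for $(a+1,b)$. Mark the objects of that segment with primes, and denote its products by $P_J$. Write
$$A_i=A_i^{(a+1)},\qquad Z_i=Z_i^{(a+1)},\qquad G=[Z_1,\dots,Z_n].$$
Put $\varrho=\sigma^2D_a=(D_a/D_{a+1})^{1/2}$, which lies in $[n^{-1/2},n^{1/2}]$.

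**(i)** By (11) with $B=I$,
$$\|[A_1,\dots,A_n]\|^2\lesssim\tau^2+\varrho+n/\varrho\lesssim n/\varrho.$$
Since $\sum_IP_IP_I^\top=\sum_iA_i(\sum_JP_JP_J^\top)A_i^\top$, the claim follows from the induction hypothesis.

**(ii)** With $B=I_n\otimes R'$, we have
$$R_{ab}=\tau w_a(\bar s\otimes y')^\top+\sigma GB.$$
Part (i) gives
$$\sigma^2\|B\|_{\rm F}^2\le\sigma^2n\Big\|\sum_JP_J^\top P_J\Big\|\lesssim\frac{n^k}{(D_aD_b)^{1/2}}. \tag{13}$$
By (11) and $d_1\ge n^{k/2}$,
$$\|R_{ab}\|^2\lesssim(\tau^2+\varrho)n^{(k-1)/2}+n^k/d_1\lesssim n^{k/2}.$$
The bound on $y_{ab}=R_{ab}^\top w_a$ follows.

**(iii)** The same decomposition, with (11) and (13), gives
$$\|R_{ab}\|_4^4\lesssim\tau^4\|y'\|_{\rm F}^4+\varrho^2n\|R'\|_4^4+\frac{n^{2k}}{D_b}\lesssim n^k+\frac{n^kD_a}{d_1}+\frac{n^{2k}}{d_1}.$$
If $k\le p/2$, then $n^k\le d_1\le D_a$, so the middle term dominates.

**(iv)** Write $c=(c_1,\dots,c_n)$ with $c_i\in\mathbb R^{n^{k-1}}$. Then
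$$\Phi_{ab}(c)=\tau w_a\Big(L'\sum_i\bar s_ic_i\Big)^\top+H(c),\qquad H(c)=\sigma\sum_iZ_i\Phi'(c_i).$$
Put $\Delta=(D_aD_b)^{1/2}\ge d_1$. The first map has squared norm at most $\tau^2\|L'\|^2\lesssim n^{k/2}\le\Delta$.

For the Gaussian map $H$, let $c$ be a unit vector and let $V$ be a matrix of unit Frobenius norm. The induction hypothesis and (13) give
$$\mathbb E\|H(c)\|_{\rm F}^2=\varrho\sum_i\|\Phi'(c_i)\|_{\rm F}^2\lesssim\Delta,$$
$$\mathbb E\|H^\top V\|^2=\sigma^2n\sum_J\|VP_J^\top\|_{\rm F}^2\lesssim n^k/\Delta\le\Delta.$$
Thus $\varsigma^2\lesssim\Delta$.

The parameter $\nu$ is the norm of the linear map $G\mapsto H$ between Frobenius norms. Since $\|H\|_{\rm F}^2=\sigma^2\sum_{i,J}\|Z_iP_J\|_{\rm F}^2$,
$$\nu^2\le\sigma^2\Big\|\sum_JP_JP_J^\top\Big\|\lesssim\Delta\,\frac{n^{k-1}}{d_1d_2}\le\Delta\,d_1^{-4/p}.$$
The last step uses $k\le p-1$ and $n\le d_1^{2/p}$. The dimensions of $H$ are at most $d_1^4$. Applying (12) with $t=d_1^{2/p}\ge n$ gives $\|H\|^2\lesssim\Delta$, which proves (iv).

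Each step fails with probability at most $Ce^{-cn}$. A union bound over the $O(p^2)$ segments completes the proof. ∎
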